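\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{exa}{Example}
\newtheorem{rem}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{On the Repair Bandwidth of Reed-Solomon Codes:\\ A Threshold at Rate One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the smallest bandwidth with which a Reed-Solomon (RS) code of length $n$, rate $R$ and sub-packetization size $\ell$ can be linearly repaired, when the base field and the evaluation points are chosen freely. MDS array codes come within a factor of two of the cut-set bound already at $\ell=(1-R)n$. We show that RS codes come within a constant factor of this bound, in its integer form, for every $\ell$ if and only if $R<1/2$. For $R<1/2$ and $\ell=o(n\log n/\log\log n)$, we determine the optimal bandwidth up to an additive $Rn+o(\ell)$. Its leading term is $\ell/(1-2R)$, whereas the cut-set bound is $\ell/(1-R)$. For $R\ge1/2$, the optimal bandwidth in this range is not $O(\ell)$, so RS codes are worse than array codes by an unbounded factor. At every fixed rate, near-optimal repair of RS codes therefore requires $\ell=\Omega(n\log n/\log\log n)$. The lower bounds hold for all linear schemes over all finite fields. They are proved by multiplying the repair polynomials of different nodes and counting orders of vanishing. The results extend to any fixed number of erasures.
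\end{abstract}

\section{Introduction}

A storage system based on an $(n,k)$ maximum distance separable (MDS) code places one codeword symbol on each of $n$ nodes. When a node fails, its symbol is rebuilt from data sent by the other nodes, called helpers. The total amount sent is the \emph{repair bandwidth} $b$. If each node holds $\ell$ symbols of a base field $\B=GF(q)$, then $\ell$ is called the \emph{sub-packetization size}. With $r=n-k$, the cut-set bound of Dimakis et al.~\cite{dimakis} states that
\begin{equation}\label{cutset}
b\ge\frac{(n-1)\ell}{r}.
\end{equation}
An \emph{array code} is only required to be linear over $\B$. A Reed-Solomon (RS) code is a \emph{scalar code}, linear over $\F=GF(q^\ell)$.

The repair of scalar codes over a subfield was introduced by Shanmugam et al.~\cite{shanmugam}. Guruswami and Wootters~\cite{gw} characterized the linear repair schemes of RS codes, and optimal schemes for full-length codes were given in \cite{gw,dm}. These codes have logarithmic $\ell$ and are far from \eqref{cutset}. Tamo, Ye and Barg~\cite{tyb} met \eqref{cutset} with $\ell=e^{(1+o(1))n\log n}$. Li, Wang and Jafarkhani~\cite{lwj} constructed codes between these extremes and left open how the best bandwidth depends on $\ell$. At constant rate, Guruswami and Jiang~\cite{gj} came within a factor $1+\varepsilon$ of \eqref{cutset} with $\ell=r^{O(1/\varepsilon)}$, and conjectured that this is optimal.

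The published lower bounds are of two kinds. The first kind shows that scalar codes need a large $\ell$ to meet the cut-set bound with equality, possibly for a restricted set of helpers \cite{tyb,zff,fqxf,yli}. The second kind bounds $b$ for a given $\ell$ by counting arguments that use only the MDS property \cite{gw,dm,lw,wu,zlh}.

\textbf{Motivation}: Neither kind of bound tells us whether RS codes pay a price on the tradeoff between $\ell$ and $b$. The first does not apply once some slack is allowed, and the second does not distinguish RS codes from array codes. The natural test case is $\ell=r$, the smallest size at which \eqref{cutset} can be met. At this size, array codes over large enough fields achieve $b=n-1$ for rates up to $1/2$ \cite{rsk}, and $b<2(n-1)$ for all rates \cite{gr}. As far as we know, nothing ruled out RS codes doing equally well.

\textbf{Contributions}: Let $b^*=b^*(n,k,\ell)$ be the smallest linear repair bandwidth of an RS code, minimized over $q$ and over the evaluation points. Put
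\[
\Lambda=\frac{\ln n}{\ln\ln n}.
\]
Our main result (Theorem~\ref{thm:main}) is that every sufficiently long RS code with repair bandwidth $b$ satisfies
\[
\frac{\ell}{b}\le\max\Big\{0,\,1-\frac{2k}{n}\Big\}+15\sqrt{\frac{b}{n\Lambda}}.
\]
The cut-set bound gives only $\ell/b\le 1-(k-1)/(n-1)$. Thus, as long as $b=o(n\Lambda)$, an RS code behaves as if only half of its nodes could help. A simple construction (Theorem~\ref{thm:scheme}) shows that this is the true behavior. For $k/n\to R\in(0,1)$, the consequences are as follows.
\begin{itemize}
\item If $R<1/2$ and $\ell=o(n\Lambda)$, then
\[
(1-o(1))\frac{\ell}{1-2R}\le b^*\le(1+o(1))\frac{\ell}{1-2R}+k.
\]
Moreover, $b^*=k+\ell-1$ exactly for $\ell\le\lfloor n/2\rfloor-k+1$.
\item If $R\ge1/2$ and $\ell=o(n\Lambda)$, then $b^*/\ell\to\infty$. If $R>1/2$, then $b^*=\Omega(\sqrt{n\ell\Lambda})$ for all $\ell$. In particular, RS codes are worse than array codes by an unbounded factor at $\ell=r$.
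\item For every $R$ and all sufficiently small $\varepsilon>0$, bandwidth within a factor $1+\varepsilon$ of \eqref{cutset} requires $\ell=\Omega(n\Lambda)$. This appears to be the first superlinear lower bound toward the conjecture of \cite{gj} at constant rate and constant $\varepsilon$. We do not prove that conjecture.
\item For a fixed number $e$ of erasures, the main inequality holds with $e\ell$ in place of $\ell$ and a larger constant. It is again asymptotically tight for $R<1/2$.
\end{itemize}
Table~\ref{tab} compares the bounds at $\ell=r$.

\begin{table}[h]
\centering
\caption{\normalfont Repair bandwidth for a single erasure when $\ell=r$ and $k/n\to R$.}\label{tab}
\begin{tabular}{|l|c|c|c|}
\hline
& $R<1/2$ & $k=\lceil n/2\rceil$ & $R>1/2$\\
\hline
Cut-set bound \cite{dimakis} & $n-1$ & $n-1$ & $n-1$\\
\hline
Achieved by array codes \cite{rsk,gr} & $n-1$ & $n-1$ & $<2(n-1)$\\
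\hline
Our lower bound for RS codes & $(1-o(1))\frac{1-R}{1-2R}\,n$ & $\Omega(n\Lambda^{1/3})$ & $\Omega(n\Lambda^{1/2})$\\
\hline
\end{tabular}
\end{table}

Section II recalls linear repair and proves the lemmas on products of subspaces. Section III treats a single erasure and Section IV treats multiple erasures. Section V concludes with open questions.

\textbf{Notation}: We write $[n]=\{1,\dots,n\}$, and $\F[x]_{<r}$ for the polynomials of degree less than $r$. Subspaces and dimensions are always over $\B$, and subspaces are finite-dimensional. For subspaces $U,V$ of $\F[x]$, $UV$ is the $\B$-span of all products $uv$ with $u\in U$ and $v\in V$. We put $V^2=VV$, $V^3=V^2V$ and $V(\alpha)=\{v(\alpha):v\in V\}$. The multiplicity of $\alpha$ as a root of $v$ is $\ord_\alpha v$, with $\ord_\alpha0=\infty$.

\section{Preliminaries}

Let $1\le k<n$, and let $\alpha_1,\dots,\alpha_n\in\F=GF(q^\ell)$ be distinct. The $(n,k)$ RS code with these evaluation points consists of the vectors $(f(\alpha_1),\dots,f(\alpha_n))$ with $f\in\F[x]_{<k}$. In a linear repair scheme, each helper sends $\B$-linear functions of its symbol, and the failed symbol is a $\B$-linear function of what is received. The scheme may depend on the failed node in any way, and it need not use all helpers. The code has repair bandwidth $b$ if every node can be repaired with at most $b$ symbols of $\B$.

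We use the characterization of \cite[Thm.~4]{gw}. Node $i$ has a linear repair scheme of bandwidth at most $b$ if and only if there is a subspace $P_i\subseteq\F[x]_{<r}$ of dimension $\ell$ that satisfies the \textbf{full rank condition}
\begin{equation}\label{rank}
P_i(\alpha_i)=\F
\end{equation}
and the \textbf{repair bandwidth condition}
\begin{equation}\label{bw}
\sum_{j\ne i}\dim P_i(\alpha_j)\le b.
\end{equation}
We call $P_i$ a \emph{repair space}. By \eqref{rank}, no nonzero element of $P_i$ vanishes at $\alpha_i$.

A nonzero element of $P_i$ has fewer than $r$ roots. Hence the $r$ smallest terms in \eqref{bw} add up to at least $\ell$, and each of the other $k-1$ terms is at least $\lceil\ell/r\rceil$. This gives the familiar integer form of the cut-set bound,
\begin{equation}\label{intcut}
b\ge\ell+(k-1)\lceil\ell/r\rceil.
\end{equation}
In particular, $b\ge\ell$ and $b\ge k$.

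We need three lemmas about products of subspaces. The first is a linear analogue of Pl\"unnecke's inequality; see Lecouvey~\cite{lecouvey}. For completeness, the Appendix proves it by the method of Petridis~\cite{petridis}.

\begin{lem}\label{lem:plunnecke}
Every nonzero subspace $V\subseteq\F[x]$ satisfies
\[
\frac{\dim V^3}{\dim V}\le\Big(\frac{\dim V^2}{\dim V}\Big)^3.
\]
\end{lem}

The other two lemmas concern the number of distinct orders of vanishing of $V$ at a point,
\[
L_\alpha(V)=\big|\{\ord_\alpha v:\ 0\ne v\in V\}\big|.
\]
Filtering a product by order of vanishing is a standard device; see for example \cite{bcz}.

\begin{lem}\label{lem:few}
Let $Q,V\subseteq\F[x]$ be subspaces. If no nonzero element of $Q$ vanishes at $\alpha$, then
\[
\dim QV\ge L_\alpha(V)\dim Q.
\]
\end{lem}

\begin{IEEEproof}
For each order $\mu$ that occurs in $V$, choose $v_\mu\in V$ of that order. All nonzero elements of $v_\mu Q$ have order exactly $\mu$ at $\alpha$. Hence the sum of the subspaces $v_\mu Q\subseteq QV$ is direct.
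\end{IEEEproof}

The next lemma is the key step. It bounds the number of orders from below at some point of a given set.

\begin{lem}\label{lem:many}
Let $V\subseteq\F[x]$ be a nonzero subspace and let $\sigma=\dim V^3/\dim V$. Let $S\subseteq\F$ be such that no nonzero element of $V$ vanishes at all points of $S$. Then there is $\alpha\in S$ with
\[
\dim V\le(1+\sigma)^{L_\alpha(V)-1}\dim V(\alpha).
\]
\end{lem}

\begin{IEEEproof}
Define
\[
V_{\alpha,\mu}=\{v\in V:\ord_\alpha v\ge\mu\},\qquad f(\alpha,\mu)=\dim V-\dim V_{\alpha,\mu}.
\]
Then $f(\alpha,1)=\dim V(\alpha)$, and $f(\alpha,\mu)=\dim V$ for large $\mu$. Also, $f(\alpha,\mu+1)>f(\alpha,\mu)$ exactly when the order $\mu$ occurs in $V$. If $V(\alpha)\ne\{0\}$, then exactly $L_\alpha(V)-1$ positive orders occur. So it suffices to find $\alpha\in S$ with $V(\alpha)\ne\{0\}$ and
\begin{equation}\label{slow}
f(\alpha,\mu+1)\le(1+\sigma)f(\alpha,\mu)\quad\text{for all }\mu\ge1.
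\end{equation}

Suppose that there is no such point. Starting from $U_0=V$, we build a decreasing chain of subspaces. While $U_{t-1}\ne\{0\}$, choose a nonzero $u_t\in U_{t-1}$ and a point $\beta_t\in S$ with $u_t(\beta_t)\ne0$. Let $\mu_t\ge1$ violate \eqref{slow} at $\beta_t$, and set
\[
U_t=U_{t-1}\cap V_{\beta_t,\mu_t}.
\]
Since $u_t\notin U_t$, the chain ends with $U_T=\{0\}$ for some $T$. Step $t$ lowers the dimension by at most $f(\beta_t,\mu_t)$, so
\begin{equation}\label{cost}
\sum_{t=1}^Tf(\beta_t,\mu_t)\ge\dim V.
\end{equation}
Let $W_t$ be a complement of $V_{\beta_t,\mu_t+1}$ in $V_{\beta_t,\mu_t}$. Its nonzero elements have order exactly $\mu_t$ at $\beta_t$. By the choice of $\mu_t$,
\begin{equation}\label{gain}
\dim W_t>\sigma f(\beta_t,\mu_t).
\end{equation}

We claim that the sum of the subspaces $u_t^2W_t\subseteq V^3$ is direct. Suppose that $\sum_tu_t^2w_t=0$ with $w_t\in W_t$ not all zero, and let $t$ be the first index with $w_t\ne0$. The term $u_t^2w_t$ has order exactly $\mu_t$ at $\beta_t$. For $t'>t$ we have $u_{t'}\in U_t$, so $u_{t'}^2w_{t'}$ has order at least $2\mu_t>\mu_t$ at $\beta_t$. The sum therefore cannot be zero, which proves the claim.

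By the claim, \eqref{gain} and \eqref{cost},
\[
\dim V^3\ge\sum_{t=1}^T\dim W_t>\sigma\dim V.
\]
This contradicts the definition of $\sigma$.
\end{IEEEproof}

\section{Repair bandwidth for a single erasure}

We first give a scheme for rates below $1/2$, and then the lower bounds. The lower bounds rest on three observations.

(i) If $2r<n$, a product of two repair polynomials is determined by its values at the helpers. When the helpers send few symbols, the product of two repair spaces thus has small dimension. Coordinatewise products are a familiar tool in the study of RS codes \cite{mz}; here they are taken over the base field.

(ii) Fix one repair space $V$. Its product with $P_i$ is small, so by Lemma~\ref{lem:few} it has few orders of vanishing at every $\alpha_i$. But $V^2$ is also small, so by Lemmas~\ref{lem:plunnecke} and \ref{lem:many} it has many orders at some $\alpha_i$.

(iii) At lower rates, we first force all repair polynomials to vanish on a common set of about $n-2k$ nodes. This costs about $(1-2k/n)b$ dimensions, and whatever remains must be small by (i) and (ii).

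\subsection{Scheme in two additive cosets}

Two multiplicative cosets were used as evaluation points in \cite[Thm.~10]{gw} and \cite{lwj}. Splitting the nodes into groups and excluding the group of the failed node from the repair appears in \cite{gj,zff}. The following scheme combines these ideas.

\begin{thm}\label{thm:scheme}
Let $k\le\lfloor n/2\rfloor$, $s=\lfloor n/2\rfloor-k+1$ and $q\ge n$. For every $\ell\ge1$, there is an $(n,k)$ RS code over $GF(q^\ell)$ with repair bandwidth
\[
b\le\ell+(k-1)\lceil\ell/s\rceil.
\]
\end{thm}

\begin{IEEEproof}
For $\ell=1$, download any $k$ symbols. For $\ell\ge2$, let $y$ generate $\F$ over $\B$. Take $\lceil n/2\rceil$ evaluation points in $\B$ and $\lfloor n/2\rfloor$ in $y+\B$.

Let node $i$ fail, and write the coset not containing $\alpha_i$ as $c+\B$ with $c\in\{0,y\}$. Then $\zeta=\alpha_i-c$ lies in $\pm y+\B$, so $1,\zeta,\dots,\zeta^{\ell-1}$ is a basis of $\F$.

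Write $\ell=s_1+\dots+s_\tau$ with $\tau=\lceil\ell/s\rceil$ and $1\le s_t\le s$. For each $t$, choose a set $J_t$ of $k+s_t-1\le\lfloor n/2\rfloor$ nodes with evaluation points in $c+\B$. The polynomial $\pi_t(x)=\prod_{j\notin J_t\cup\{i\}}(x-\alpha_j)$ has degree $r-s_t$. Let $P_i$ be spanned by
\[
p_{t,u}(x)=\zeta^{s_1+\dots+s_{t-1}}(x-c)^u\,\frac{\pi_t(x)}{\pi_t(\alpha_i)},\qquad t\in[\tau],\quad 0\le u<s_t.
\]
These $\ell$ polynomials have degree less than $r$. Their values at $\alpha_i$ are $1,\zeta,\dots,\zeta^{\ell-1}$, so \eqref{rank} holds.

Fix $t$. For $j\in J_t$ we have $\alpha_j-c\in\B$, so the values $p_{t,u}(\alpha_j)$ span a space of dimension one. At all other helpers they vanish. The bandwidth is therefore at most $\sum_t(k+s_t-1)=\ell+(k-1)\tau$.
\end{IEEEproof}

This bandwidth is the bound \eqref{intcut} for a code of length $\lfloor n/2\rfloor+1$. It is at most $\lceil r/s\rceil$ times the bound \eqref{intcut} for length $n$, for every $\ell$.

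\subsection{Lower bound for rates above one half}

The next lemma carries out (i) and (ii), in a form that serves for all of our lower bounds. The set $Z$ will be the common zero set of (iii). The set $X_i$ will contain the failed nodes and the few helpers that send many symbols.

\begin{lem}\label{lem:core}
Let $n\ge16$, let $m$ be a positive integer, and let $H,b,D$ be positive reals. Let $N,Z\subseteq[n]$ satisfy
\[
|N|\ge r+m,\qquad|Z|\ge n-2k+4m.
\]
Suppose that for every $i\in N$ there are a subspace $Q_i\subseteq\F[x]_{<r}$ and a set $X_i\subseteq[n]$ with $|X_i|\le m$ such that:
\begin{enumerate}
\item $\dim Q_i\ge D$, and no nonzero element of $Q_i$ vanishes at $\alpha_i$;
\item $Q_i(\alpha_j)=\{0\}$ for all $j\in Z\setminus X_i$;
\item $\dim Q_i(\alpha_j)\le H$ for all $j\notin X_i$, and $\sum_{j\notin X_i}\dim Q_i(\alpha_j)\le b$.
\end{enumerate}
Then $D<\max\{\sqrt n,\ 6Hb/\Lambda\}$.
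\end{lem}

\begin{IEEEproof}
\textbf{Step 1.} We bound the dimension of products. Let $i,i'\in N$, possibly equal, and let $X=X_i\cup X_{i'}$. Every $g\in Q_iQ_{i'}$ has degree at most $2r-2$. By condition 2), it vanishes to order at least two at $\alpha_j$ for all $j\in Z\setminus X$. If $g$ also vanishes at $\alpha_j$ for all $j\notin X$, then its number of roots, counted with multiplicity, is at least
\[
(n-|X|)+|Z\setminus X|\ge n+|Z|-4m\ge2r,
\]
and so $g=0$. Evaluation at the nodes outside $X$ is therefore injective on $Q_iQ_{i'}$. By condition 3),
\begin{equation}\label{product}
\dim Q_iQ_{i'}\le\sum_{j\notin X}\dim Q_i(\alpha_j)\cdot\dim Q_{i'}(\alpha_j)\le Hb.
\end{equation}

\textbf{Step 2.} We count orders of vanishing. Fix $i_0\in N$, and put $V=Q_{i_0}$ and $M=Hb/D$. By \eqref{product} and Lemma~\ref{lem:few},
\begin{equation}\label{feworders}
1\le L_{\alpha_i}(V)\le M\quad\text{for all }i\in N.
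\end{equation}
By \eqref{product} and Lemma~\ref{lem:plunnecke}, $\dim V^3/\dim V\le M^3$.

The set $S=\{\alpha_i:i\in N\setminus X_{i_0}\}$ has at least $r$ points, so no nonzero element of $V$ vanishes on all of $S$. Also, $\dim V(\alpha)\le H$ for $\alpha\in S$. Lemma~\ref{lem:many} and \eqref{feworders} now give
\[
D\le\dim V\le H(1+M^3)^{M-1}.
\]
Since evaluation on $S$ is injective on $V$, condition 3) gives $D\le\dim V\le b$. Hence $H\le M$. As $M\ge1$, we obtain
\begin{equation}\label{DM}
D\le(1+M^3)^M\le(2M)^{3M}.
\end{equation}

\textbf{Step 3.} Suppose that $D\ge6Hb/\Lambda$, that is, $M\le\Lambda/6$. Since $n\ge16$, we have $\ln\ln n>1$ and thus $2M<\ln n$. By \eqref{DM},
\[
\ln D\le3M\ln(2M)<\frac{\Lambda}{2}\ln\ln n=\frac{\ln n}{2}.
\]
So $D<\sqrt n$, as required.
\end{IEEEproof}

\begin{thm}\label{thm:high}
Let $n\ge16$ and $2k\ge n+4$. If an $(n,k)$ RS code over $GF(q^\ell)$ has repair bandwidth $b$, then
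\[
b>\sqrt{\frac16\Big\lfloor\frac{2k-n}{4}\Big\rfloor\,\ell\Lambda}.
\]
\end{thm}

\begin{IEEEproof}
Let $m=\lfloor(2k-n)/4\rfloor$. If $\ell<\sqrt n$, then $m\ell\Lambda/6<n^2/24<k^2\le b^2$, using $m\le n/4$ and $\Lambda\le\sqrt n$. So assume that $\ell\ge\sqrt n$.

Choose repair spaces $P_1,\dots,P_n$, put $H=b/m$, and let
\begin{equation}\label{heavy}
X_i=\{i\}\cup\{j\ne i:\dim P_i(\alpha_j)>H\}.
\end{equation}
By \eqref{bw}, the second set has fewer than $m$ elements, so $|X_i|\le m$. Lemma~\ref{lem:core} applies with $N=[n]$, $Z=\emptyset$, $Q_i=P_i$ and $D=\ell$. It gives $\ell<6b^2/(m\Lambda)$.
\end{IEEEproof}

\subsection{Lower bound for all rates}

\begin{thm}\label{thm:main}
There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$. If an $(n,k)$ RS code over $GF(q^\ell)$ has repair bandwidth $b$, then
\begin{equation}\label{main}
\frac{\ell}{b}\le\gamma+15\theta,\qquad\text{where }\gamma=\max\Big\{0,\,1-\frac{2k}{n}\Big\},\quad\theta=\sqrt{\frac{b}{n\Lambda}}.
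\end{equation}
\end{thm}

\begin{IEEEproof}
Since $\ell\le b$, we may assume that $\gamma+15\theta<1$. Using $k\le b$, we get
\[
15\theta<\frac{2k}{n}\le\frac{2b}{n}=2\theta^2\Lambda,
\]
and in particular $\theta\ge1/\Lambda$. Define
\[
m=\lceil\theta n\rceil,\qquad H=\frac bm,\qquad z=\max\{0,\,n-2k+4m\}.
\]
Then $m\le2\theta n$, so $4m<2k$. It follows that $m\le k$, $z\le n$ and $z/n\le\gamma+8\theta$. Choose repair spaces $P_i$, and define $X_i$ by \eqref{heavy}, so that $|X_i|\le m$.

\textbf{Step 1.} We choose a common zero set. Let $w_i(j)=\dim P_i(\alpha_j)$ for $j\notin X_i$, and $w_i(j)=0$ for $j\in X_i$. These weights lie in $[0,H]$ and add up to at most $b$. Let $Z$ be a uniformly random subset of $[n]$ of size $z$. By Hoeffding's inequality for sampling without replacement \cite{hoeffding}, the sum $\sum_{j\in Z}w_i(j)$ exceeds its mean by more than $H\sqrt{n\ln n}$ with probability at most $n^{-2}$. By the union bound, we can fix $Z$ such that
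\[
\sum_{j\in Z}w_i(j)\le\frac{zb}{n}+H\sqrt{n\ln n}\quad\text{for all }i\in[n].
\]

\textbf{Step 2.} Let $Q_i$ consist of the elements of $P_i$ that vanish at $\alpha_j$ for all $j\in Z\setminus X_i$. Vanishing at $\alpha_j$ imposes at most $w_i(j)$ linear conditions, so
\[
\dim Q_i\ge D:=\ell-\frac{zb}{n}-H\sqrt{n\ln n}.
\]
If $D>0$, then Lemma~\ref{lem:core} applies with $N=[n]$. In either case, $D<\max\{\sqrt n,6Hb/\Lambda\}$.

\textbf{Step 3.} We use $H\le b/(\theta n)$, $b=\theta^2n\Lambda$ and $\theta\ge1/\Lambda$. For $n$ larger than an absolute constant,
\[
\frac{6H}{\Lambda}\le6\theta,\qquad
\frac{\sqrt n}{b}\le\frac{\Lambda}{\sqrt n}\le\theta,\qquad
\frac{H\sqrt{n\ln n}}{b}\le\Lambda\sqrt{\frac{\ln n}{n}}\le\theta.
\]
Thus $D/b\le6\theta$, and $\ell/b\le(\gamma+8\theta)+\theta+6\theta$.
\end{IEEEproof}

\subsection{Evaluations and discussions}

We now combine the scheme with the lower bounds.

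\begin{cor}\label{cor}
Let $n\to\infty$ and $k/n\to R\in(0,1)$, and let $s=\lfloor n/2\rfloor-k+1$.
\begin{enumerate}
\item Let $R<1/2$. If $\ell\le s$, then $b^*=k+\ell-1$. If $\ell=o(n\Lambda)$, then
\[
(1-o(1))\frac{\ell}{1-2R}\le b^*\le(1+o(1))\frac{\ell}{1-2R}+k.
\]
If in addition $s$ divides $\ell$, or $\ell/n\to\infty$, then $b^*=(1+o(1))\ell/(1-2R)$.
\item If $R\ge1/2$ and $\ell=o(n\Lambda)$, then $b^*/\ell\to\infty$.
\item Let $C$ be a constant, with $C<(1-R)/(1-2R)$ in the case $R<1/2$. If $b^*\le C(n-1)\ell/r$, then $\ell=\Omega(n\Lambda)$.
\end{enumerate}
\end{cor}

\begin{IEEEproof}
1) The exact value follows from Theorem~\ref{thm:scheme} and \eqref{intcut}. In general, Theorem~\ref{thm:scheme} gives $b^*\le\ell\lfloor n/2\rfloor/s+k$, and the last term can be dropped if $s$ divides $\ell$. Since $\lfloor n/2\rfloor/s\to1/(1-2R)$, the upper bounds follow. They show that $b^*=o(n\Lambda)$. Hence $\theta\to0$ in \eqref{main}, which gives the lower bound.

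2) If $b^*=O(\ell)$ along a subsequence, then $\gamma\to0$ and $\theta\to0$ along it. Then \eqref{main} gives $\ell/b^*\to0$, a contradiction.

3) We have $\ell/b^*\ge(1-R)/C-o(1)$, and $(1-R)/C$ is larger than the limit of $\gamma$. By \eqref{main}, $\theta$ is bounded away from zero. So $b^*=\Omega(n\Lambda)$, and hence $\ell=\Omega(n\Lambda)$.
\end{IEEEproof}

\begin{exa}
Let $k=n/4$ and $\ell=r=3n/4$. The product-matrix array codes of \cite{rsk} have repair bandwidth $n-1$. Theorem~\ref{thm:scheme} gives an RS code with bandwidth at most $3n/2-3$. By Corollary~\ref{cor}, no RS code achieves $(3/2-\delta)n$ for a fixed $\delta>0$ and large $n$.
\end{exa}

We make the following observations.
\begin{enumerate}
\item For $R<1/2$, Theorem~\ref{thm:scheme} is within a constant factor of \eqref{intcut} for every $\ell$. For $R\ge1/2$ and $\ell=r$, the bound \eqref{intcut} equals $n-1$, while $b^*/n\to\infty$. This is the threshold stated in the abstract.
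\item For $k=\lceil n/2\rceil$ we have $\gamma=0$, and \eqref{main} reads $b^3\ge\ell^2n\Lambda/225$. Together with Theorem~\ref{thm:high} and Corollary~\ref{cor}, this gives the last row of Table~\ref{tab}.
\item Some upper limit on $\ell$ is needed in Corollary~\ref{cor}, since the codes of \cite{gj} come within any fixed factor $1+\varepsilon$ of \eqref{cutset} with polynomial $\ell$.
\item The lower bounds are asymptotic. They give no information for short codes such as the $(14,10)$ code.
\end{enumerate}

\section{Repair bandwidth for multiple erasures}

Suppose that a set $E$ of $e\le\min\{k,r\}$ nodes fails, and that all of them are rebuilt together at one location. By \cite[Thm.~6]{lwj}, a linear scheme of bandwidth at most $b$ exists if and only if there is a subspace $P_E\subseteq\F[x]_{<r}$ of dimension $e\ell$ such that the map $p\mapsto(p(\alpha_j))_{j\in E}$ is a bijection from $P_E$ to $\F^e$, and
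\[
\sum_{j\notin E}\dim P_E(\alpha_j)\le b.
\]
There are at least $r$ helpers, so $b\ge e\ell$. Some nonzero element of $P_E$ vanishes at all but one of the failed nodes. It is nonzero at $k$ or more helpers, so $b\ge k$.

\begin{thm}\label{thm:multi}
For every $e$ there is $n_0(e)$ such that the following holds for $n\ge n_0(e)$ and $e\le\min\{k,r\}$. If every set of $e$ nodes of an $(n,k)$ RS code over $GF(q^\ell)$ can be linearly repaired with bandwidth at most $b$, then
\[
\frac{e\ell}{b}\le\gamma+21e\theta,
\]
with $\gamma$ and $\theta$ as in \eqref{main}.
\end{thm}

\begin{IEEEproof}
We may assume that $\gamma+21e\theta<1$. Define $m$ and $z$ as in the proof of Theorem~\ref{thm:main}. As there, $\theta\ge1/\Lambda$, $4m<2k$ and $z/n\le\gamma+8\theta$. For large $n$ we also have $m\ge2e$, and hence $m+e\le k$. Put $H=2b/m$ and
\[
X_E=E\cup\{j\notin E:\dim P_E(\alpha_j)>H\},
\]
so that $|X_E|\le e+m/2\le m$.

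\textbf{Step 1.} For a random set $Z$ of size $z$, Hoeffding's inequality shows that
\[
\sum_{j\in Z\setminus X_E}\dim P_E(\alpha_j)\le\frac{zb}{n}+H\sqrt{en\ln n}
\]
fails with probability at most $n^{-2e}$ for each $E$. There are at most $n^e$ sets $E$, so we can fix $Z$ for which it always holds. Let $Q_E$ consist of the elements of $P_E$ that vanish at $\alpha_j$ for all $j\in Z\setminus X_E$. Then $\dim Q_E\ge eD$, where
\[
eD:=e\ell-\frac{zb}{n}-H\sqrt{en\ln n}.
\]

\textbf{Step 2.} Suppose that $D>0$. Starting from $Q_E$, impose vanishing at the nodes of $E$ one at a time. After $e$ steps only the zero polynomial remains. So the step for some node $i\in E$ lowers the dimension by at least $D$. At that step, a complement of the smaller space in the larger one is a subspace of $Q_E$ of dimension at least $D$, none of whose nonzero elements vanishes at $\alpha_i$.

Let $N$ be the set of nodes $i$ that arise in this way. For each $i\in N$, fix one such set $E$, let $Q_i$ be the complement just found, and put $X_i=X_E$. Every set of $e$ nodes meets $N$, so $|N|\ge n-e+1\ge r+m$. By Lemma~\ref{lem:core}, $D<\max\{\sqrt n,6Hb/\Lambda\}$. This inequality also holds if $D\le0$.

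\textbf{Step 3.} We have $6H/\Lambda\le12\theta$. For large $n$, we also have $\sqrt n\le\theta b$ and $H\sqrt{en\ln n}\le\theta b$. Therefore
\[
\frac{e\ell}{b}\le(\gamma+8\theta)+\theta+12e\theta\le\gamma+21e\theta.
\]
\end{IEEEproof}

\begin{rem}
In the code of Theorem~\ref{thm:scheme}, each of the $e$ failed nodes has at least $\lfloor n/2\rfloor-e+1$ surviving nodes in the opposite coset. Repairing the failures separately, with $s$ replaced by $s_e=\lfloor n/2\rfloor-k-e+2$, costs at most $e\big(\ell+(k-1)\lceil\ell/s_e\rceil\big)$. Let $e$ be fixed, $R<1/2$, $\ell/n\to\infty$ and $\ell=o(n\Lambda)$. Then Theorem~\ref{thm:multi} shows that the optimal bandwidth for $e$ erasures is
\[
(1+o(1))\frac{e\ell}{1-2R}.
\]
In this range, repairing the failures together does not improve the leading term.
\end{rem}

\section{Conclusion}

We showed that, for sub-packetization size $o(n\log n/\log\log n)$, RS codes obey the cut-set bound of a code of half the length, up to lower-order terms. Below rate $1/2$, two additive cosets attain this bound up to an additive $k$. From rate $1/2$ on, RS codes fall behind array codes by an unbounded factor.

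Several questions remain. Our lower bound $\ell=\Omega(n\log n/\log\log n)$ for near-optimal repair is far from the $r^{\Omega(1/\varepsilon)}$ conjectured in \cite{gj}. The logarithm comes from Lemma~\ref{lem:many}, and a stronger lower bound on the number of orders of vanishing would extend the range of our lower bounds. We also do not know whether the rounding in Theorem~\ref{thm:scheme} is always necessary, or whether the threshold persists for nonlinear repair or for other scalar MDS codes.

\appendix[Proof of Lemma~\ref{lem:plunnecke}]

Among the nonzero subspaces $X\subseteq V$, choose one that minimizes $\kappa=\dim XV/\dim X$. Then $\kappa\le\dim V^2/\dim V$, and $\dim YV\ge\kappa\dim Y$ for every subspace $Y\subseteq X$. We claim that every subspace $C\subseteq\F[x]$ satisfies
\begin{equation}\label{petridis}
\dim XVC\le\kappa\dim XC.
\end{equation}

We use induction on $\dim C$, the case $C=\{0\}$ being trivial. Write $C=C'\oplus\B c$ with $c\ne0$, and let $Y=\{u\in X:uc\in XC'\}$. Multiplication by $c$ is injective, so
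\[
\dim XC=\dim XC'+\dim X-\dim Y.
\]
The subspace $YVc$ lies in both $XVC'$ and $XVc$. Hence
\begin{align*}
\dim XVC&\le\dim XVC'+\dim XV-\dim YV\\
&\le\kappa(\dim XC'+\dim X-\dim Y)=\kappa\dim XC,
\end{align*}
which proves \eqref{petridis}. Applying it with $C=V^2$ and then with $C=V$ gives
\[
\dim V^3\le\dim XV^3\le\kappa\dim XV^2\le\kappa^2\dim XV=\kappa^3\dim X\le\kappa^3\dim V.
\]
This proves the lemma.

\begin{thebibliography}{99}

\bibitem{dimakis} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.

\bibitem{shanmugam} K. Shanmugam, D. S. Papailiopoulos, A. G. Dimakis, and G. Caire, ``A repair framework for scalar MDS codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol. 32, no. 5, 2014.

\bibitem{gw} V. Guruswami and M. Wootters, ``Repairing Reed-Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 63, no. 9, 2017.

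\bibitem{dm} H. Dau and O. Milenkovic, ``Optimal repair schemes for some families of full-length Reed-Solomon codes,'' arXiv:1701.04120, 2017.

\bibitem{tyb} I. Tamo, M. Ye, and A. Barg, ``Optimal repair of Reed-Solomon codes: Achieving the cut-set bound,'' arXiv:1706.00112, 2017.

\bibitem{lwj} W. Li, Z. Wang, and H. Jafarkhani, ``On the sub-packetization size and the repair bandwidth of Reed-Solomon codes,'' arXiv:1806.00496, 2018.

\bibitem{gj} V. Guruswami and H. Jiang, ``Near-optimal repair of Reed-Solomon codes with low sub-packetization,'' arXiv:1907.03931, 2019.

\bibitem{zff} W. Zhao, F.-W. Fu, and X. Fu, ``A partial-exclusion repair scheme for MDS codes,'' arXiv:2603.12585, 2026.

\bibitem{fqxf} W. Fang, J. Qiu, S.-T. Xia, and F.-W. Fu, ``The minimum subpacketization of Reed-Solomon codes with linear repair achieving the cut-set bound,'' arXiv:2610.37522, 2026.

\bibitem{yli} Y. Li, ``Minimum extension degrees for Reed-Solomon codes: Exact values and a quadratic transition,'' arXiv:2610.34377, 2026.

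\bibitem{lw} H. Liu and H. Wu, ``Linear exact repair in MDS array codes: A general lower bound and its attainability,'' arXiv:2604.04519, 2026.

\bibitem{wu} H. Wu, ``The incidence-multiplicity bound for linear exact repair in MDS array codes,'' arXiv:2604.05692, 2026.

\bibitem{zlh} Z. Zhang, G. Li, and S. Hu, ``From linear exact repair to mixed-alphabet codes: The bandwidth-subpacketization tradeoff of MDS array codes,'' arXiv:2610.29144, 2026.

\bibitem{rsk} K. V. Rashmi, N. B. Shah, and P. V. Kumar, ``Optimal exact-regenerating codes for distributed storage at the MSR and MBR points via a product-matrix construction,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 8, 2011.

\bibitem{gr} V. Guruswami and A. S. Rawat, ``New MDS codes with small sub-packetization and near-optimal repair bandwidth,'' arXiv:1608.00191, 2016.

\bibitem{lecouvey} C. Lecouvey, ``Pl\"unnecke and Kneser type theorems for dimension estimates,'' arXiv:1109.0134, 2011.

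\bibitem{petridis} G. Petridis, ``New proofs of Pl\"unnecke-type estimates for product sets in groups,'' arXiv:1101.3507, 2011.

\bibitem{bcz} C. Bachoc, A. Couvreur, and G. Z\'emor, ``Towards a function field version of Freiman's theorem,'' \emph{Algebraic Combinatorics}, vol. 1, no. 4, 2018.

\bibitem{mz} D. Mirandola and G. Z\'emor, ``Critical pairs for the product Singleton bound,'' arXiv:1501.06419, 2015.

\bibitem{hoeffding} W. Hoeffding, ``Probability inequalities for sums of bounded random variables,'' \emph{J. Amer. Statist. Assoc.}, vol. 58, no. 301, 1963.

\end{thebibliography}

\end{document}
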